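\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Sharp uniform Strichartz estimates on the periodic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find, in every dimension and for every $2\le q<\infty$, the regularity threshold at which the $L^q$ Strichartz estimate for the discrete Schr\"odinger equation on a periodic lattice holds uniformly in the mesh size $h$. The threshold depends on the parity of the dimension. Above an explicit exponent $q_d$, we prove the scale-invariant estimate with no loss at all. For the discrete nonlinear Schr\"odinger equation with any odd power, we then determine the Sobolev threshold for uniform well-posedness, and we prove the continuum limit with a rate above it. For the cubic equation in dimensions one, two and three, the thresholds are $\frac16$, $\frac12$ and $\frac23$. Critical regularities are also covered. In particular, the finite difference approximations of the defocusing cubic and energy-critical quintic equations on $\T^3$ converge on every bounded time interval, for all finite energy data.
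\end{abstract}

\section{Introduction}

This paper is concerned with the discrete Schr\"odinger equation $i\partial_tu+\Delta_hu=0$ and its nonlinear counterpart
\begin{equation}\label{DNLS}
\left\{\begin{aligned}
i\partial_tu_h+\Delta_hu_h+\lambda|u_h|^{2m}u_h&=0,\\
u_h(0)&=u_{h,0},
\end{aligned}\right.
\qquad\lambda=\pm1,\quad m=1,2,\dots,
\end{equation}
on the periodic lattice
$$\T_h^d:=(h\Z/2\pi\Z)^d\subset\T^d:=(\R/2\pi\Z)^d,\qquad h=\tfrac{2\pi}{N}\le1,\quad N\in\mathbb N.$$
Here
$$\Delta_hu(x)=h^{-2}\sum_{j=1}^d\big(u(x+he_j)+u(x-he_j)-2u(x)\big).$$

Equation \eqref{DNLS} models arrays of optical waveguides and condensates in optical lattices. It is also the basic finite difference scheme for
\begin{equation}\label{NLS}
i\partial_tu+\Delta u+\lambda|u|^{2m}u=0,\qquad u(0)=u_0,\qquad x\in\T^d.
\end{equation}
For fixed $h$ it is an ordinary differential equation, globally solvable because the mass is conserved. To pass to the continuum limit $h\to0$ with rough data, one needs space-time estimates whose constants do not depend on $h$.

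We write $\|f\|_{L_h^q}^q=h^d\sum_x|f(x)|^q$, and we identify a function on $\T_h^d$ with its trigonometric interpolant
$$f(x)=\sum_{k\in\Z^d\cap(-\pi/h,\pi/h]^d}\hat f(k)e^{ik\cdot x}.$$
The norm of $H_h^s$ is the $H^s(\T^d)$-norm of this polynomial. With the analogous norms on $h\Z^d$, the known uniform estimates read as follows.

\begin{thm}[Hong--Yang \cite{HY1}, Hong--Kwak--Nakamura--Yang \cite{HKNY}]\label{known}
Let $\frac3q+\frac dr=\frac d2$, $2\le q\le\infty$, $2\le r<\infty$ and $\ep>0$. Then, uniformly in $h$,
\begin{align}
\|e^{it\Delta_h}f\|_{L^q(\R;L_h^r)}&\ls\|f\|_{H_h^{1/q}}&&\text{on }h\Z^d,\label{HY}\\
\|e^{it\Delta_h}f\|_{L^q([0,1];L_h^r)}&\ls\|f\|_{H_h^{2/q+\ep}}&&\text{on }\T_h^d.\label{HKNY}
\end{align}
\end{thm}

\begin{rem}
$(i)$ The admissibility condition goes back to Stefanov and Kevrekidis \cite{SK}. It reflects the inflection points of the lattice dispersion relation, which Ignat and Zuazua \cite{IZ} avoid by filtering the scheme. The estimate \eqref{HY} is optimal, and it yields the continuum limit on $\R^d$ \cite{HY2}.\\
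$(ii)$ The estimate \eqref{HKNY} is obtained by adding up bounds on short time intervals, in the manner of \cite{BGT1}, and its optimality was left open in \cite{HKNY}. It gives the continuum limit on $\T^2$ in the energy space. In three dimensions, Hong, Kwak and Yang \cite{HKY} let the domain grow as $h\to0$ in order to reduce the loss. For related work on the circle, see Choi \cite{C1,C2}.\\
$(iii)$ On $\T^d$ itself, the sharp estimates conjectured by Bourgain \cite{B} were proved by Bourgain and Demeter \cite{BD1}, and made scale-invariant by Killip and Visan \cite{KV}.
\end{rem}

Our main result is the lattice counterpart of the theorems in \cite{BD1,KV}. Set
\begin{equation}\label{exponents}
\sigma_d:=\begin{cases}\frac d2&d\text{ even},\\ \frac d2-\frac16&d\text{ odd},\end{cases}\qquad
\kappa(q):=\frac d2-\frac{d+2}q,\qquad
\gamma(q):=\max\Big\{\sigma_d\Big(\frac12-\frac1q\Big),\kappa(q)\Big\}.
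\end{equation}
Then $\gamma(q)=\kappa(q)$ exactly when $q\ge q_d:=2+\frac4{d-\sigma_d}$. For $d=1,2,3,4$ we have $q_d=8,6,\frac{22}5,4$.

\begin{thm}[Sharp uniform Strichartz estimates]\label{main}
Let $d\ge1$ and $2\le q<\infty$. The estimate
\begin{equation}\label{Str}
\|e^{it\Delta_h}f\|_{L^q([0,1];L_h^q)}\le C\|f\|_{H_h^s}
\end{equation}
holds with $C$ independent of $h$ if $s>\gamma(q)$, and also if $s=\gamma(q)$ and $q>q_d$. It fails if $s<\gamma(q)$.
\end{thm}

\begin{rem}
$(i)$ For $q>q_d$, the estimate is the same as on $\T^d$. It saves $\frac1q+\ep$ derivatives over what \eqref{HKNY} and the Sobolev inequality give.\\
$(ii)$ The number $\sigma_d$ measures the largest wave that does not disperse in unit time. Each pair of coordinates carries an eigenfunction supported on a diagonal, and contributes $1$. In odd dimensions, the remaining coordinate carries a packet of width $h^{1/3}$ at an inflection point, and contributes $\frac13$.
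\end{rem}

To prove \eqref{Str}, we cut the frequency space into boxes on which each principal curvature has a fixed size. These boxes are very anisotropic, so we decouple them one scale at a time, using at each scale only the coordinates that are curved there. This combines the decoupling theorem for indefinite quadrics \cite{BD2} with the iteration of Pramanik and Seeger \cite{PS}. Decompositions of this kind are familiar from decoupling for finite type surfaces, see e.g.\ \cite{GLZZ}.

The $\ep$-removal arguments of \cite{B,KV} use Gauss sums, which the lattice does not provide. Instead, we make the loss depend only on the deviation of the lattice phase from the quadratic one. We then show that the kernel decays in this same quantity.

We next turn to \eqref{DNLS}. Put
$$s_c:=\frac d2-\frac1m,\qquad s_*:=\max\Big\{s_c,\frac{\sigma_d}2\Big\}.$$
We consider the subcritical and the critical cases
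$$\textup{(S)}\quad s>s_*,\qquad\qquad\textup{(C)}\quad m\ge2\text{ and }s=s_c>\frac{\sigma_d}2.$$

\begin{thm}[Threshold for uniform well-posedness]\label{wp}
\leavevmode
\begin{enumerate}[(i)]
\item Assume \textup{(S)}. For each $R>0$ there are $T,C>0$, independent of $h$, such that any two solutions of \eqref{DNLS} whose data have $H_h^s$-norm at most $R$ satisfy
$$\sup_{|t|\le T}\|u_h(t)-v_h(t)\|_{H_h^s}\le C\|u_h(0)-v_h(0)\|_{H_h^s}.$$
Under \textup{(C)}, the same is true with $T=1$ if $R$ is small enough.
\item Let $0\le s<s_*$ and $R>0$. There are $h_n\to0$, $t_n\to0$, and solutions $u_n,v_n$ on $\T_{h_n}^d$ whose data have norm at most $R$, such that
$$\|u_n(0)-v_n(0)\|_{H_{h_n}^s}\to0,\qquad\liminf_{n\to\infty}\|u_n(t_n)-v_n(t_n)\|_{H_{h_n}^s}>0.$$
\end{enumerate}
\end{thm}

\begin{thm}[Continuum limit]\label{limit}
Assume \textup{(S)} or \textup{(C)}. Let $u_0\in H^s(\T^d)$ be of any size, and let $u\in C(I_{\max};H^s)$ be the maximal solution of \eqref{NLS}. If $u_{h,0}\to u_0$ in $H^s$, then $u_h\to u$ in $C(I;H^s)$ for every compact interval $I\subset I_{\max}$. Moreover, for small $h$,
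\begin{equation}\label{rate}
\sup_{t\in I}\|u_h(t)-u(t)\|_{L^2}\le C_{I,u}\big(\|u_{h,0}-u_0\|_{L^2}+h^{\min\{s,4\}/2}\big).
\end{equation}
\end{thm}

\begin{cor}\label{three}
Let $d=3$, $\lambda=-1$ and $m\in\{1,2\}$. Let $u_0\in H^1(\T^3)$, and let $u_{h,0}$ be its Fourier truncation to the lattice frequencies. Then on every bounded time interval, $u_h\to u$ uniformly in $H^1$, and $\|u_h(t)-u(t)\|_{L^2}\ls h^{1/2}$.
\end{cor}

\begin{rem}
The threshold $s_*$ exceeds the continuum threshold $\max\{s_c,0\}$ in exactly four cases: the cubic equation for $d\le3$, and the quintic equation for $d=1$. We do not decide the endpoint $s=\gamma(q)$ for $2<q\le q_d$, nor the endpoint $s=s_*$ outside \textup{(C)}.
\end{rem}

\subsection{Organization of the paper}
Section~2 fixes notation and states the results that we quote. Section~3 contains the decoupling argument. In Section~4 we remove the loss and prove the Strichartz estimates. Multilinear estimates are derived in Section~5, and they are applied to the nonlinear equation in Section~6. The counterexamples are given in the appendix.

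\section{Preliminaries}

\subsection{Notation and basic inequalities}
Implicit constants never depend on $h$, and $\ep>0$ is arbitrarily small and may change from line to line. Given $q$, we put $a=\frac12-\frac1q$, so that
$$\kappa(q)=da-\tfrac2q=(d+2)a-1.$$
The propagator $e^{it\Delta_h}$ is the multiplier $e^{-it\omega(k)}$, where
$$\omega(k)=\sum_{j=1}^dw(k_j),\qquad w(\xi)=\frac2{h^2}(1-\cos h\xi).$$
We let it act on all of $L^2(\T^d)$ by this formula. Note that
\begin{equation}\label{derivs}
w'=2h^{-1}\sin h\xi,\qquad w''=2\cos h\xi,\qquad w'''=-2h\sin h\xi.
\end{equation}

We denote by $\Pi_M$ the projection onto frequencies in $[-M,M]^d$. We set $P_1=\Pi_1$, and $P_M=\Pi_M-\Pi_{M/2}$ for dyadic $M\ge2$. If $\hat g$ is supported on $V$ points, then interpolation between $L^2$ and $L^\infty$ gives Bernstein's inequality
\begin{equation}\label{Bern}
\|g\|_{L^q(\T^d)}\ls V^a\|g\|_{L^2},\qquad2\le q\le\infty.
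\end{equation}
A trigonometric polynomial $g$ of degree $O(1/h)$ is reproduced by a kernel of size $O(h^{-d}(1+|x|/h)^{-2d})$. By Schur's test,
\begin{equation}\label{sample}
\|g\|_{L_h^q}\ls\|g\|_{L^q(\T^d)}.
\end{equation}
It is therefore enough to prove upper bounds on $\T^d$.

We fix a Schwartz function $\eta$ on $\R$ such that $|\eta|\ge1$ on $[0,1]$ and $\operatorname{supp}\hat\eta\subset[-1,1]$.

\subsection{Three known results}
For $n\ge0$ let
$$\beta_n=\max\{\lfloor n/2\rfloor a,(n+2)a-1\},\qquad\beta_n^+=\max\{0,(n+2)a-1\}.$$

\begin{thm}[Bourgain--Demeter {\cite{BD1}, \cite[Theorem 1.2]{BD2}}]\label{BD}
Let $2\le q<\infty$, and let $Q(\xi)=\sum_{j=1}^nb_j\xi_j^2$ with $C^{-1}\le|b_j|\le C$. Partition $[0,1]^n$ into cubes $\theta$ of side $1/R$. Suppose that $F_\theta\in L^q(\R^{n+1})$ has Fourier support in $\{(\xi,\zeta):\xi\in2\theta,\ |\zeta-Q(\xi)|\le CR^{-2}\}$. Then
$$\Big\|\sum_\theta F_\theta\Big\|_{L^q}\ls_{C,\ep}R^{\beta_n+\ep}\Big(\sum_\theta\|F_\theta\|_{L^q}^2\Big)^{1/2}.$$
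If $Q$ is definite, $\beta_n$ may be replaced by $\beta_n^+$.
\end{thm}

In \cite{BD2} the exponent is stated with the smaller of the numbers of positive and of negative $b_j$ in place of $\lfloor n/2\rfloor$, which is at least as good. The theorem also applies to functions that are periodic in the $n$ space variables, with norms in $L^q(\R\times\T^n)$. To see this, multiply by a wide spatial cutoff with compact Fourier support, and let its width tend to infinity.

\begin{thm}[Killip--Visan \cite{KV}]\label{KV}
Let $q>2+\frac4d$. If $\hat f$ is supported in a cube of side $M\ge1$, then $\|e^{it\Delta}f\|_{L^q([0,1]\times\T^d)}\ls M^{\kappa(q)}\|f\|_{L^2}$.
\end{thm}

The position of the cube is irrelevant here, by Galilean invariance. Finally, we recall van der Corput's third derivative test \cite[Theorem 5.11]{Ti}. If $g$ is real and $|g'''|\sim\Lambda$ on an interval $J$ of length $O(D)$, where $D\ge1$, then
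\begin{equation}\label{vdC}
\Big|\sum_{k\in J\cap\Z}e^{ig(k)}\Big|\ls D\Lambda^{1/6}+D^{1/2}\Lambda^{-1/6}.
\end{equation}

\section{Decoupling for the lattice dispersion relation}

In this section $2\le q<\infty$. We write $u=e^{it\Delta_h}f$, and $u_\theta$, $f_\theta$ denote the parts of $u$, $f$ with frequencies in a set $\theta$.

Consider a box $\mathcal B=I_1\times\dots\times I_d$ in which $I_j$ is partitioned into $A_j$ intervals of equal length $\ell_j$, with $A_j\ge1$ a power of two. Products of these intervals are called \emph{cells}. We put
$$n(y)=\#\{j:\log A_j>y\}.$$

\begin{lem}[Anisotropic decoupling]\label{box}
Let $\tau>0$ and $C_0\ge1$. Suppose that on each $I_j$ we have $\tau\ell_j^2|w''|\le C_0$, and that
\begin{equation}\label{curved}
\tau\ell_j^2|w''|\ge C_0^{-1},\qquad\tau\ell_j^3|w'''|\le C_0/A_j\qquad\text{on }I_j\text{ whenever }A_j>1.
\end{equation}
Let $\chi(t)$ be a Schwartz function with $\operatorname{supp}\hat\chi\subset[-\frac1\tau,\frac1\tau]$. Then, with norms in $L^q(\R\times\T^d)$,
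$$\|\chi u_{\mathcal B}\|_{q}\ls_{C_0,\ep}\big(\max_jA_j\big)^\ep\exp\Big(\int_0^\infty\beta_{n(y)}\,dy\Big)\Big(\sum_{\text{cells }\theta}\|\chi u_\theta\|_{q}^2\Big)^{1/2}.$$
If $w''>0$ on every $I_j$, then $\beta_n$ may be replaced by $\beta_n^+$.
\end{lem}

\begin{proof}
Let $R$ be a large power of two. For $B\in\{1,R,R^2,\dots\}$, group the cells into \emph{$B$-blocks}, made of $\min\{B,A_j\}$ consecutive intervals in the $j$-th direction. The $1$-blocks are the cells, and $\mathcal B$ is the only $B$-block once $B\ge\max A_j$. For each $B\ge R$ we decouple a $B$-block into its $B/R$-blocks.

Call $B$ exceptional if $B/R<A_j<R^2B$ for some $j$. There are at most $3d$ exceptional values. For these we use the Cauchy--Schwarz inequality, at a cost of $R^{d/2}$ each.

Suppose that $B$ is not exceptional. Let $S=\{j:A_j\ge R^2B\}$ and $n=\#S$. Then $A_j\le B/R$ for $j\notin S$, and $n(y)=n$ for $\log(B/R)\le y<\log B$. If $n=0$, the block is not subdivided. Otherwise, let $k^0$ be its lower corner and put $\xi_j=(k_j-k_j^0)/(B\ell_j)$. We expand $\tau w(k_j)$ to second order if $j\in S$, with error $O(B^3/A_j)$, and to first order if $j\notin S$, with error $O(A_j^2)$. On the block this gives
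$$\tau\omega(k)=(\text{affine function of }k)+B^2\Big(\sum_{j\in S}b_j\xi_j^2+O(R^{-2})\Big),\qquad b_j=\tfrac12\tau\ell_j^2w''(k_j^0),$$
and $|b_j|\sim1$.

The affine part is removed by a substitution $x\mapsto x+tv$ and a unimodular factor, neither of which changes the norms. Multiplication by $\chi$ spreads the time frequencies by at most $\tau^{-1}\le\tau^{-1}B^2R^{-2}$. We may thus freeze the variables $x_j$, $j\notin S$, rescale, and apply Theorem~\ref{BD} in the others. Integrating in the frozen variables and using Minkowski's inequality, we obtain the decoupling into $B/R$-blocks with constant $C_\ep R^{\beta_n+\ep}$.

Now fix $R$ so large that $C_\ep\le R^\ep$. There are at most $1+\log_R\max A_j$ steps, and multiplying their constants proves the lemma.
\end{proof}

\begin{prop}[Estimates on cubes]\label{cube}
Let $\hat f$ be supported in a cube of side $M$, where $1\le M\le2\pi/h$.
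\begin{enumerate}[(i)]
\item If $|w''|\ge\frac12$ on every side of the cube, then
$$\|u\|_{L^q([0,1]\times\T^d)}\ls M^{\gamma(q)+\ep}\|f\|_{L^2}.$$
If $w''\ge\frac12$ there, then $\gamma(q)$ may be replaced by $\max\{0,\kappa(q)\}$.
\item For any cube, if $0<\tau\le1$ and $\Theta:=\tau hM^3\ge1$, then
\begin{equation}\label{general}
\|u\|_{L^q([0,\tau]\times\T^d)}\ls(\tau M^2)^\ep\,\tau^{1/q}M^{da}\,\Theta^{(\gamma(q)-da)/2}\|f\|_{L^2}.
\end{equation}
In particular, for $q\ge q_d$,
\begin{equation}\label{large q}
\|u\|_{L^q([0,\tau]\times\T^d)}\ls(\tau M^2)^\ep(hM)^{-1/q}M^{\kappa(q)}\|f\|_{L^2}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We first record that for $0\le n\le d$,
\begin{equation}\label{key}
\beta_n\le na,\qquad\beta_n+\tfrac13(d-n)a\le\gamma(q).
\end{equation}
The first inequality is clear. For the second, note that $\lfloor n/2\rfloor+\frac13(d-n)$ is largest at $n=2\lfloor d/2\rfloor$, where it equals $\sigma_d$, and that $(n+2)a-1+\frac13(d-n)a\le\kappa(q)$.

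For $(i)$, apply Lemma~\ref{box} with $\tau=1$, $\chi=\eta$, $\ell_j\sim1$ and $A_j\sim M$. Each cell contains $O(1)$ frequencies, and $\beta_d\le\gamma(q)$.

For $(ii)$, put $\ell_*=(\tau h)^{-1/3}$, so that $1\le\ell_*\le M$. Let $\delta(\xi)$ be the distance from $\xi$ to the zeros of $w''$, so that $|w''|\sim h\delta$. Split each side of the cube into $O(\log2\Theta)$ intervals, on each of which either $\delta<\ell_*$, or $D\le\delta<2D$ for some $D\in\{\ell_*,2\ell_*,4\ell_*,\dots\}$. It suffices to treat one product $I_1\times\dots\times I_d$ of such intervals.

If $\delta<\ell_*$ on $I_j$, then $|I_j|\ls\ell_*$, and we take $A_j=1$. In the other case $|I_j|\ls D\ls1/h$, and we put $\ell=(\tau hD)^{-1/2}$, so that $1\ls\ell\le\ell_*$. If $|I_j|\le\ell$, we again take $A_j=1$. Otherwise we choose $A_j$ with $\ell/2<\ell_j\le\ell$. Then $\tau\ell_j^2|w''|\sim1$, and
$$\tau h\ell_j^3\le\ell_j/D\ls1/A_j.$$
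The hypotheses of Lemma~\ref{box} follow, and $A_j^2\ls\tau M^2$. The last display also shows that, in every case, the number of integers in each of the $A_j$ intervals is at most a constant times
$$V_j:=\min\{\ell_*A_j^{-1/3},\,M/A_j\}.$$

We apply Lemma~\ref{box} with $\chi=\eta(\cdot/\tau)$. By \eqref{Bern}, each cell satisfies $\|\chi u_\theta\|_q\ls\tau^{1/q}\prod_jV_j^a\,\|f_\theta\|_{L^2}$. It remains to bound
$$\Xi:=\int_0^\infty\beta_{n(y)}\,dy+a\sum_j\log V_j.$$
Let $y_0=\frac12\log\Theta=\frac32\log(M/\ell_*)$. Then
$$\log V_j=\log\ell_*-\tfrac13\min\{\log A_j,y_0\}-(\log A_j-y_0)_+.$$
Hence, by \eqref{key},
\begin{align*}
\Xi&=da\log\ell_*+\int_0^{y_0}\big(\beta_{n(y)}-\tfrac a3n(y)\big)dy+\int_{y_0}^\infty\big(\beta_{n(y)}-an(y)\big)dy\\
&\le da\big(\log M-\tfrac23y_0\big)+y_0\big(\gamma(q)-\tfrac{da}3\big)=da\log M+y_0\big(\gamma(q)-da\big).
\end{align*}
This proves \eqref{general}. For $q\ge q_d$ we have $\gamma(q)-da=-\frac2q$, which gives \eqref{large q}.
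\end{proof}

\section{Strichartz estimates (Proof of Theorem \ref{main})}

We apply Proposition~\ref{cube} in two ways: part $(i)$ to $[-M,M]^d$ with $M\le1/h$, where $w''\ge1$, and part $(ii)$ to $[-\frac\pi h,\frac\pi h]^d$ with $\tau=1$. For $f$ on $\T_h^d$ and $M\ge1$, this gives
\begin{equation}\label{eps}
\|e^{it\Delta_h}\Pi_Mf\|_{L^q([0,1]\times\T^d)}\ls\|f\|_{L^2}\cdot\begin{cases}M^{\max\{0,\kappa(q)\}+\ep}&\text{if }M\le1/h,\\ M^{\gamma(q)+\ep}&\text{for all }M.\end{cases}
\end{equation}
The next proposition removes the $\ep$.

\begin{prop}[Scale-invariant estimates]\label{noloss}
Suppose either that $1\le M\le1/h$ and $2+\frac4d<q<\infty$, or that $M=\pi/h$ and $q_d<q<\infty$. Then
$$\|e^{it\Delta_h}\Pi_Mf\|_{L^q([0,1]\times\T^d)}\ls M^{\kappa(q)}\|f\|_{L^2}.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{noloss}]
By \eqref{sample} and the Littlewood--Paley inequality on $\T^d$, the left side of \eqref{Str} is at most a constant times
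$$\Big(\sum_M\|e^{it\Delta_h}P_Mf\|_{L^q([0,1]\times\T^d)}^2\Big)^{1/2}.$$
If $s>\gamma(q)$, we use \eqref{eps}. If $q>q_d$, we use Proposition~\ref{noloss}, noting that $q_d>2+\frac4d$ and that only $O(1)$ terms have $M>1/h$. The failure for $s<\gamma(q)$ is shown in the appendix.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noloss}]
Put $\Gamma(\tau)=\tau h^2M^4$. This is the size of $t(\omega(k)-|k|^2)$ for $|t|\sim\tau$ and $|k|\sim M$.

\emph{Step 1: the loss depends only on $\Gamma$.} We claim that for every $q$ as in the statement and every interval $I$ of length $\tau\le1$,
\begin{equation}\label{step1}
\|e^{it\Delta_h}\Pi_Mf\|_{L^q(I\times\T^d)}\ls(1+\Gamma(\tau))^\ep M^{\kappa(q)}\|f\|_{L^2}.
\end{equation}
By unitarity we may take $I=[0,\tau]$. If $M=\pi/h$, then $\Gamma\sim\tau M^2\sim\Theta$. In this case \eqref{step1} follows from \eqref{large q} when $\Theta\ge1$, and from \eqref{Bern} when $\Theta\le1$.

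Let $M\le1/h$. Choose a power of two $A$ with $A\le\max\{1,\Gamma^{1/2}\}<2A$, and cut $[-M,M]^d$ into cubes $\theta$ of side $\ell=2M/A$. Since $|w''-2|\le h^2M^2$ on $[-M,M]$, on each $\theta$ we can write
$$\omega(k)=|k|^2+(\text{affine function of }k)+r(k),\qquad|r(k)|\ls h^2M^2\ell^2\ls1/\tau.$$
We remove the affine part by a translation, expand $e^{-itr(k)}$ in its power series, and apply Theorem~\ref{KV} to each term. This shows that on every time interval of length $\tau$,
\begin{equation}\label{small cubes}
\|u_\theta\|_{L^q}\ls\ell^{\kappa(q)}\|f_\theta\|_{L^2},
\end{equation}
provided that $\ell\ge1$. If $A=1$, we are done. If $A>1$, then $\tau\ell^2\ge4(hM)^{-2}\ge4$, so in particular $\ell\ge1$. Lemma~\ref{box} then applies with the time scale $\ell^{-2}$ in place of $\tau$ and with $\chi=\eta(\cdot/\tau)$. It decouples $u$ into the $u_\theta$ at the cost $A^{\kappa(q)+\ep}$. Together with \eqref{small cubes} and the rapid decay of $\eta$, this proves \eqref{step1}.

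\emph{Step 2: the kernel decays in $\Gamma$.} The kernel of $e^{it\Delta_h}\Pi_M$ is a constant times $\prod_jK(t,x_j)$, where $K(t,x)=\sum_{|k|\le M}e^{i(kx-tw(k))}$. We claim that
\begin{equation}\label{step2}
|K(t,x)|\ls M\,(1+\Gamma(|t|))^{-1/12}\qquad\text{for }|t|\le1.
\end{equation}
We may assume that $\Gamma\ge1$. By \eqref{derivs}, $|w'''(\xi)|\sim h^2\dist(\xi,\frac\pi h\Z)$. Apart from $O(1)$ terms, the sum splits into intervals on which this distance is comparable to a dyadic number $D\le M$, with $O(1)$ intervals for each $D$. By \eqref{vdC} with $\Lambda=|t|h^2D$,
$$|K(t,x)|\ls1+\sum_{D\le M}\Big(D(|t|h^2D)^{1/6}+D^{1/3}(|t|h^2)^{-1/6}\Big)\ls M^{5/6}+M\Gamma^{-1/6}.$$
Since $\Gamma\ls M^2$, this gives \eqref{step2}.

\emph{Step 3: summation.} By the $TT^*$ argument, it suffices to bound the operator
$$F\mapsto\int_0^1e^{i(t-t')\Delta_h}\Pi_MF(t')\,dt'$$
from $L^{q'}([0,1]\times\T^d)$ to $L^q([0,1]\times\T^d)$ by $CM^{2\kappa(q)}$.

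Let $\tau_0\le1$ be the largest dyadic number with $\Gamma(\tau_0)\le1$. A Whitney decomposition stopped at scale $\tau_0$ partitions $[0,1]^2$ into dyadic squares $I\times I'$ of side $\tau\ge\tau_0$. These satisfy $\dist(I,I')\le2\tau$, and $\dist(I,I')\ge\tau$ unless $\tau=\tau_0$. Let $S_{I,I'}$ be the part of the operator with $(t,t')\in I\times I'$.

Choose $q_1<q$ in the allowed range. By \eqref{step1} and its dual, and by \eqref{step2},
$$\|S_{I,I'}\|_{q_1'\to q_1}\ls(1+\Gamma(\tau))^{\ep}M^{2\kappa(q_1)},\qquad\|S_{I,I'}\|_{1\to\infty}\ls(1+\Gamma(\tau))^{-d/12}M^d.$$
The function $\kappa$ is affine in $1/q$, and $2\kappa(\infty)=d$. For small $\ep$, interpolation therefore yields
$$\|S_{I,I'}\|_{q'\to q}\ls(1+\Gamma(\tau))^{-c}M^{2\kappa(q)}$$
for some $c>0$. At a fixed scale each interval occurs in $O(1)$ squares, and $q'\le q$. So the sum of the $S_{I,I'}$ at that scale obeys the same bound. Finally, $\Gamma(2^j\tau_0)\ge2^{j-1}$ whenever $j\ge1$ and $2^j\tau_0\le1$, so the sum over scales converges.
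\end{proof}

\section{Multilinear estimates}

On $\T^d$, multilinear estimates follow from linear ones by Galilean invariance. This fails on the lattice, because a small cube of frequencies near an inflection point hardly disperses. Such waves travel fast, however, and we exploit their speed through orthogonality in time, an idea of Herr, Tataru and Tzvetkov \cite{HTT}.

\begin{prop}\label{multi}
Let $f_0,\dots,f_m$ be functions on $\T_h^d$ and $u_j=e^{it\Delta_h}f_j$. Suppose that $f_j=\Pi_{M_j}f_j$ with $M_j\ge1$ for $1\le j\le m$. Then
$$\|u_0u_1\cdots u_m\|_{L^2([0,1];L_h^2)}\ls\prod_{j=1}^mM_j^{s_*+\ep}\prod_{j=0}^m\|f_j\|_{L^2}.$$
\end{prop}

\begin{proof}
Normalize $\|f_j\|_{L^2}=1$. By \eqref{sample} we may work on $[0,1]\times\T^d$. H\"older's inequality gives $\|u_0\cdots u_m\|_2\le\prod_{j\ge1}\|u_0u_j^m\|_2^{1/m}$. So it suffices to prove
\begin{equation}\label{goal}
\|u_0u_1^m\|_2\ls M^{ms_*+\ep},\qquad M=M_1\le\pi/h.
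\end{equation}
By orthogonality in $x$, we may assume that $\hat f_0$ is supported in a cube $\mathcal C$ of side $M$.

Suppose first that $M\ge\frac1{10h}$, or that $|w''|\ge\frac12$ on all sides of $\mathcal C$. By \eqref{eps} and Proposition~\ref{cube}$(i)$, both $u_0$ and $u_1$ are $O(M^{\gamma(2m+2)+\ep})$ in $L^{2m+2}$. Then \eqref{goal} follows from H\"older's inequality and the identity
$$(m+1)\gamma(2m+2)=ms_*.$$

In the remaining case $M<\frac1{10h}$, so the first line of \eqref{eps} applies to $u_1$. Also, by \eqref{derivs}, $|w'|\ge1/h$ on some side of $\mathcal C$.

If $m\ge1+\frac2d$, then \eqref{Bern} gives
$$\|u_0u_1^m\|_2\le\|u_0\|_\infty\|u_1\|_{2m}^m\ls M^{\frac d2+m\kappa(2m)+\ep}=M^{ms_c+\ep}.$$
If $(d,m)=(1,2)$, then $\|u_0\|_6\|u_1\|_6^2\ls M^{1/3+\ep}$, and $2s_*=\frac13$.

We are left with $m=1$. Split $f_0$ according to the interval $[jM^2,(j+1)M^2)$ that contains $\omega(k)$. The time frequencies of $\eta u_1$ are $O(M^2)$, so the products of the pieces with $\eta u_1$ are almost orthogonal in $L^2(\R\times\T^d)$. We may thus assume that $f_0$ is a single piece. Since $|w'|\ge1/h$ on one side of $\mathcal C$, the number of frequencies of $f_0$ is
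$$V\ls M^{d-1}(1+hM^2).$$
On each unit time interval, $\|u_0u_1\|_2\le\|u_0\|_{d+2}\|u_1\|_{2+4/d}\ls M^\ep\|u_0\|_{d+2}$. Hence it suffices to show that
\begin{equation}\label{high}
\|u_0\|_{d+2}\ls M^{s_*+\ep}.
\end{equation}

By \eqref{Bern}, $\|u_0\|_{d+2}\ls V^{d/(2d+4)}$. If $d\le2$, then $V\ls M^d$ gives \eqref{high}, because $\frac{d^2}{2d+4}=s_*$. If $d\ge3$ and $hM^2\le1$, then $V\ls M^{d-1}$ gives \eqref{high}. Indeed, $\frac{d(d-1)}{2d+4}$ equals $\frac35<\frac23$ for $d=3$, and it is at most $\frac d2-1$ for $d\ge4$.

Finally, let $d\ge3$ and $hM^2>1$. Then $V\ls(hM)M^d$, and \eqref{large q} applies with $\tau=1$. If $d=3$, then \eqref{large q} and \eqref{Bern} give
$$\|u_0\|_5^5\ls(hM)^{-1}M^{5/2+\ep},\qquad\|u_0\|_5^5\ls(hM)^{3/2}M^{9/2}.$$
Their geometric mean with weights $\frac35,\frac25$ yields $\|u_0\|_5\ls M^{33/50+\ep}$, and $\frac{33}{50}<\frac23$. If $d\ge4$, then $q_d\le4$, and
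$$\|u_0\|_{d+2}^{d+2}\le\|u_0\|_4^4\|u_0\|_\infty^{d-2}\ls(hM)^{-1}M^{d-2+\ep}\big((hM)M^d\big)^{\frac{d-2}2}\ls M^{(d+2)(\frac d2-1)+\ep}.$$
This proves \eqref{high}.
\end{proof}

\section{Uniform well-posedness and the continuum limit\\ (Proof of Theorems \ref{wp}(i) and \ref{limit})}

In this section we also allow $h=0$, meaning $\T_0^d=\T^d$ and $\Delta_0=\Delta$. Proposition~\ref{multi} and the first case of Proposition~\ref{noloss} remain true for $h=0$, as one sees by letting $h\to0$ for trigonometric polynomials. We write $\NL(u)=|u|^{2m}u$, and by time reversal we consider only $t\ge0$.

\begin{lem}[Function spaces]\label{spaces}
Assume \textup{(S)} or \textup{(C)}, and let $0<T\le1$ and $\rho\in\{0,s\}$. There are Banach spaces $X^\rho$, $Y^\rho$ on $[0,T]\times\T_h^d$, with $X^s\subset X^0$, and a seminorm $\|\cdot\|_Z$, such that the following hold uniformly in $h$ and $T$.
\begin{enumerate}[(a)]
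\item $\|u\|_{C([0,T];H^\rho)}\ls\|u\|_{X^\rho}$, $\|u\|_Z\ls\|u\|_{X^s}$ and $\|F\|_{Y^\rho}\ls\|F\|_{L^\infty H^\rho}$. If $(i\partial_t+\Delta_h)u=F$, then $\|u\|_{X^\rho}\ls\|u(0)\|_{H^\rho}+\|F\|_{Y^\rho}$.
\item With $\mathcal Z=\|u\|_Z+\|v\|_Z$ and $\mathcal X=\|u\|_{X^s}+\|v\|_{X^s}$,
$$\|\NL(u)-\NL(v)\|_{Y^\rho}\ls\mathcal Z^2\mathcal X^{2m-2}\|u-v\|_{X^\rho}.$$
\item Let $\delta>0$, and let $\mathcal K\subset H^s(\T^d)$ be bounded, and compact in case \textup{(C)}. There are $T,\delta'>0$, independent of $h$, such that $\|e^{it\Delta_h}f\|_Z\le\delta$ for all $f\in H_h^s$ within distance $\delta'$ of $\mathcal K$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof in case \textup{(S)}]
We follow the scheme of \cite{BGT2}. Let $\|u\|_{X^{\rho,b}}=\|e^{-it\Delta_h}u\|_{H_t^bH_h^\rho}$, and fix $s_0\in(s_*,s)$. We claim that for some $b'\in(0,\frac12)$,
\begin{equation}\label{Xsb}
\Big\|u_0\prod_{j=1}^m\Pi_{M_j}u_j\Big\|_{L^2([0,1];L_h^2)}\ls\prod_{j=1}^mM_j^{s_0}\prod_{j=0}^m\|u_j\|_{X^{0,b'}}.
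\end{equation}
Writing each $u_j$ as a superposition of modulated free solutions, we get from Proposition~\ref{multi} this bound with $(s_0,b')$ replaced by $(s_*+\ep,\frac12+\ep)$. By \eqref{Bern} and the Sobolev embedding in time, it also holds with $(\frac d2,\frac12-\frac1{2m+2})$. Multilinear interpolation gives \eqref{Xsb}.

Fix $b\in(\frac12,1-b')$ and put $\nu=1-b-b'$. With the subscript $T$ denoting restriction norms on $[0,T]$, we set
$$\|u\|_{X^\rho}=\|u\|_{X_T^{\rho,b}},\qquad\|F\|_{Y^\rho}=T^\nu\|F\|_{X_T^{\rho,-b'}},\qquad\|u\|_Z=T^{\nu/2}\|u\|_{X^s}.$$
Then (a) consists of the standard linear estimates \cite[Lemma 2.1]{GTV}, which involve only the time variable. Property (c) is immediate.

By duality, (b) reduces to bounding the integral over $[0,1]\times\T_h^d$ of a product of $2m+2$ functions or their conjugates. One of them lies in $X^{-\rho,b'}$, one in $X^{\rho,b'}$, and the others in $X^{s,b'}$. Decompose them dyadically, and label the frequencies $M_1\ge M_2\ge\cdots$. The integral vanishes unless $M_1\sim M_2$. This is true on the lattice as well, because there $\max_j|k_j|$ is the distance from $k$ to $N\Z^d$, which is subadditive.

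Split the factors into two groups of $m+1$, each containing one of the two highest frequencies. By the Cauchy--Schwarz inequality and \eqref{Xsb}, the integral is at most a constant times $\prod_{j\ge3}M_j^{s_0}$ times the product of the $X^{0,b'}$-norms. Passing to the weighted norms multiplies this by powers of the frequencies with exponents $\rho\ge-\rho\ge-s\ge\dots\ge-s$, in some order. This factor is at most $(M_1/M_2)^\rho\prod_{j\ge3}M_j^{-s}$. We sum over $M_1\sim M_2$ by the Cauchy--Schwarz inequality, and over the other frequencies as geometric series. This proves (b).
\end{proof}

\begin{proof}[Proof in case \textup{(C)}]
Put $q=2m+2$ and $\kappa=\kappa(q)$. The assumption (C) gives
\begin{equation}\label{numerology}
q>q_d,\qquad2m>2+\tfrac4d,\qquad2ms=q\kappa.
\end{equation}
Write $u=u^\flat+u^\sharp$, where $u^\flat=\Pi_{1/((2m+1)h)}u$. A product of $2m+1$ flat factors is then the same on $\T_h^d$ as on $\T^d$. Define
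\begin{align*}
\|F\|_{Y^\rho}&=\inf_{F=F_1+F_2}\big(\|F_1\|_{L^1H_h^\rho}+h^{-\rho-\kappa}\|F_2\|_{L^{q'}L_h^{q'}}\big),\\
\|u\|_{X^\rho}&=\|u(0)\|_{H_h^\rho}+\|(i\partial_t+\Delta_h)u\|_{Y^\rho},\\
\|u\|_Z&=\|u^\flat\|_{L^{2m}L^\infty(\T^d)}+h^{\kappa-s}\|u^\sharp\|_{L^qL_h^q}.
\end{align*}
For $h=0$ we take $u^\flat=u$ and $Y^\rho=L^1H^\rho$, and all terms involving $u^\sharp$ or $F_2$ are absent.

Let $u=e^{it\Delta_h}f$. Proposition~\ref{noloss} gives $\|u\|_{L^qL_h^q}\ls h^{-\kappa}\|f\|_{L^2}$, which also controls the second term of $\|u\|_Z$ by $\|f\|_{H^s}$. For the first term we argue as in \cite[Lemma 3.1]{CKSTT}. Let $c_M=M^s\|P_Mf\|_{L^2}$. Proposition~\ref{noloss} and Bernstein's inequality give
$$\|P_Mu^\flat\|_{L^rL^\infty}\ls M^{\frac1m-\frac2r}c_M\qquad\text{for }2+\tfrac4d<r<\infty.$$
Expand the $2m$-th power of the norm into dyadic pieces. Use $\frac1r=\frac1{2m}-\ep$ for the lowest frequency, $\frac1r=\frac1{2m}+\ep$ for the highest, and $r=2m$ for the rest. By Schur's test,
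\begin{equation}\label{Linfty}
\|u^\flat\|_{L^{2m}L^\infty}^{2m}\ls\sum_{M_1\le\dots\le M_{2m}}\Big(\frac{M_1}{M_{2m}}\Big)^{2\ep}\prod_jc_{M_j}\ls\|f\|_{H^s}^{2m}.
\end{equation}

These bounds extend to Duhamel integrals. For $F_1$ we use Minkowski's inequality. For $F_2$ we use the dual Strichartz estimate and the Christ--Kiselev lemma \cite{CK}, which applies since $q'<2m$. This proves (a), together with
$$\|u\|_{L^qL_h^q}\ls h^{-\kappa}\|u\|_{X^0}.$$
For (c), choose $L$ such that $(1-\Pi_L)\mathcal K$ is small in $H^s$. The remaining part satisfies $\|e^{it\Delta_h}\Pi_Lf\|_Z\le C_LT^{1/q}\|f\|_{L^2}$, since its sharp component vanishes unless $h\gtrsim1/L$.

We turn to (b). Let $z=u-v$. For $\rho=0$, we use
$$|\NL(u)-\NL(v)|\ls\big(|u^\flat|^{2m}+|v^\flat|^{2m}\big)|z|+\big(|u^\sharp|^{2m}+|v^\sharp|^{2m}\big)|z|.$$
We place the first part in $L^1L_h^2$ and the second in $L^{q'}L_h^{q'}$. This gives the bound $(1+h^{2ms-q\kappa})\mathcal Z^{2m}\|z\|_{X^0}$, and the power of $h$ is zero by \eqref{numerology}.

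For $\rho=s$, write $\NL(u)-\NL(v)=\NL(u^\flat)-\NL(v^\flat)+G$. The product estimate in $H^s\cap L^\infty(\T^d)$ gives
$$\|\NL(u^\flat)-\NL(v^\flat)\|_{L^1H^s}\ls\mathcal Z^{2m-1}\mathcal X\|z\|_{X^s}.$$
Each monomial of $G$ contains one factor $z^\flat$ or $z^\sharp$ (or its conjugate), and at least one sharp factor. We may assume that $z\ne0$, so that $\mathcal Z>0$. Put $\mu=\|z\|_{X^s}/\mathcal Z$ and $U^*=|u^*|+|v^*|+\mu^{-1}|z^*|$ for $*\in\{\flat,\sharp\}$. Then
$$|G|\ls\mu\,U^\sharp(U^\flat)^{2m}+\mu\,(U^\sharp)^{2m+1},$$
and
$$\|U^\flat\|_{L^{2m}L^\infty}\ls\mathcal Z,\qquad\|U^\sharp\|_{L^qL_h^q}\ls h^{s-\kappa}\mathcal Z,\qquad\|U^\sharp\|_{L^\infty L_h^2}\ls h^s\mathcal X.$$
Using $\|g\|_{H_h^s}\ls h^{-s}\|g\|_{L_h^2}$ and \eqref{numerology}, we obtain $\|G\|_{Y^s}\ls\mu(\mathcal Z^{2m}\mathcal X+\mathcal Z^{2m+1})$. Since $\mathcal Z\ls\mathcal X$ and $2m-1\ge2$, (b) follows.
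\end{proof}

\begin{prop}[Stability]\label{stab}
Assume \textup{(S)} or \textup{(C)}. For each $R\ge1$ there is $\delta>0$, independent of $h$ and $T\le1$, with the following property. If
$$\|f\|_{H_h^s}\le R,\qquad\|e^{it\Delta_h}f\|_Z\le\delta,\qquad\|F\|_{Y^s}\le\delta,$$
then the problem $i\partial_tu+\Delta_hu+\lambda\NL(u)=F$, $u(0)=f$, has a solution on $[0,T]$ with $\|u\|_{X^s}\ls R$ and $\|u\|_Z\ls\delta$. Two such solutions satisfy
\begin{equation}\label{Lip}
\|u-\tilde u\|_{X^\rho}\ls\|f-\tilde f\|_{H_h^\rho}+\|F-\tilde F\|_{Y^\rho},\qquad\rho\in\{0,s\}.
\end{equation}
\end{prop}

\begin{proof}
Consider the ball $\|u-e^{it\Delta_h}f\|_{X^s}\le C_1\delta$, where $C_1$ is a large constant. On it, $\|u\|_{X^s}\ls R$ and $\|u\|_Z\ls\delta$. By Lemma~\ref{spaces}, the nonlinear part of the Duhamel map has size $O(\delta^2R^{2m-1})$ in $X^s$, and Lipschitz constant $O(\delta^2R^{2m-2})$ in both $X^0$ and $X^s$. For small $\delta$, the contraction principle gives the solution and \eqref{Lip}.
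\end{proof}

For $h>0$, the Duhamel equation has at most one continuous solution, by Gronwall's inequality. For $h=0$ and $F=0$, the proposition gives the usual local solutions of \eqref{NLS}, and the maximal solution is obtained by gluing them.

\begin{proof}[Proof of Theorem \ref{wp}(i)]
Apply Proposition~\ref{stab} with $F=0$. Its hypothesis on $\|e^{it\Delta_h}f\|_Z$ holds by Lemma~\ref{spaces}(c) in case (S), and by Lemma~\ref{spaces}(a) for small data in case (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
We may assume that $0\in I$. Let $\mathcal K=u(I)$, choose $R>1+\sup_{\mathcal K}\|\cdot\|_{H^s}$, and take $\delta$ from Proposition~\ref{stab} and $T$ from Lemma~\ref{spaces}(c). It is enough to prove the theorem on $[0,T]$, since the argument can then be repeated finitely many times.

Let $L=h^{-1/2}$ and $\tilde u=\Pi_Lu$. For small $h$, the frequencies of $\NL(\tilde u)$ are $O(L)$ and hence are lattice frequencies. So $\tilde u$ solves the lattice equation with the forcing term
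$$\tilde F=(\Delta_h-\Delta)\tilde u+\lambda\big(\NL(\tilde u)-\Pi_L\NL(u)\big).$$
We claim that, in the lattice norms,
\begin{equation}\label{consistency}
\|\tilde F\|_{Y^s}\to0,\qquad\|\tilde F\|_{Y^0}\ls h^{\min\{s,4\}/2}.
\end{equation}

For $|k|\ls L$ we have $|\omega(k)-|k|^2|\ls h^2|k|^4\ls1$. Hence $(\Delta_h-\Delta)\tilde u$ is $O(h^{\min\{s,4\}/2})$ in $L^\infty L^2$, and it tends to zero in $L^\infty H^s$ because $\mathcal K$ is compact.

The same bound on the symbols shows that, on frequencies $O(L)$, the lattice $Y^\rho$-norm is controlled by the $Y^\rho$-norm for $h=0$. By Lemma~\ref{spaces}(b) with $h=0$,
$$\|\NL(\tilde u)-\Pi_L\NL(u)\|_{Y^\rho}\ls_R\|(1-\Pi_L)u\|_{X^\rho}+\|(1-\Pi_L)\NL(u)\|_{Y^\rho}.$$
Since $u\in X^s$ and $\NL(u)\in Y^s$, the right side tends to zero for $\rho=s$, and it is $O(L^{-s})$ for $\rho=0$. This proves \eqref{consistency}.

For small $h$, both $u_h$ and $\tilde u$ now satisfy the hypotheses of Proposition~\ref{stab}. The estimate \eqref{Lip} with $\rho=s$ gives the convergence in $H^s$. With $\rho=0$, it gives \eqref{rate}.
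\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
We have $\|u_{h,0}-u_0\|_{L^2}\ls h$, so it remains to check that $I_{\max}=\R$. For $m=1$ we are in case (S), and this follows from the conservation of mass and energy \cite{B}.

For $m=2$ we are in case (C). Ionescu and Pausader \cite{IP} proved that the defocusing quintic equation on $\T^3$ has a global solution in $C(\R;H^1)$ for every $u_0\in H^1$. Their solution lies locally in a space that embeds into the atomic space $U_\Delta^4H^1$ (see \cite{HTT}), and hence in $L^4L^\infty$ by \eqref{Linfty}. Solutions in $C_tH^1\cap L^4L^\infty$ are unique, by Gronwall's inequality in $L^2$. So it coincides with $u$.
\end{proof}

\appendix

\section{Optimality}

We prove the negative parts of Theorems~\ref{main} and~\ref{wp}. The diagonal eigenfunctions below are well known. They play the role of the null lines for the non-elliptic equation on $\T^2$ \cite{GT,W}. The nonlinear argument is a small dispersion argument, as in \cite{CCT}.

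Let $N$ be divisible by $4$. We use the algebra norm $\|f\|_{\mathcal A}=\sum_k|\hat f(k)|$. It dominates $\|f\|_{L_h^\infty}$, it is preserved by $e^{it\Delta_h}$, and it does not increase under restriction from $\T^d$ to $\T_h^d$.

\subsection{Two approximate solutions}
We define two functions $G(t,x)$ with $|G|\le1$, each with a pair of parameters $(\mu,\nu)$.

The first is $G=\mathbf 1_{\{0\}}(x)$, with $(\mu,\nu)=(h^{-2},d)$.

The second has $(\mu,\nu)=(1,\sigma_d)$. The function $e(x_1,x_2)=(-1)^{x_2/h}\mathbf 1_{\{x_1=x_2\}}$ satisfies $\Delta_he=-4h^{-2}e$, because its values at the four neighbours of any point sum to zero. Also $\|e\|_{\mathcal A}=1$. For even $d$, we set
$$G=\prod_{j=1}^{\lfloor d/2\rfloor}e^{-4it/h^2}e(x_{2j-1},x_{2j}).$$
For odd $d$, we multiply this product by
$$e^{i(\frac{\pi}{2h}x_d-\frac2{h^2}t)}\,\phi\big(h^{-1/3}(x_d-2t/h)\big),$$
periodized in $x_d$. Here $\phi\in C_c^\infty((-1,1))$, $0\le\phi\le1$, and $\phi=1$ near $0$.

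In both examples, the support of $G(t)$ and the set $\{|G(t)|=1\}$ have measure comparable to $h^\nu$. For a real parameter $\Omega$, put $G_\Omega=G\exp(i\Omega t|G|^{2m})$ and
$$E_\Omega=(i\partial_t+\Delta_h)G_\Omega+\Omega\,\NL(G_\Omega).$$
As long as $|\Omega t|$ stays bounded, we have
\begin{equation}\label{approx}
\|G_\Omega\|_{\mathcal A}\ls1,\qquad\|E_\Omega\|_{\mathcal A}\ls\mu,\qquad\|E_\Omega\|_{L_h^2}\ls\mu h^{\nu/2}.
\end{equation}
In the first example this holds because $\Delta_h=O(h^{-2})$. In the second, $E_\Omega=0$ for even $d$. For odd $d$, the error is produced by the symbol
$$w\big(\tfrac\pi{2h}+k\big)-\tfrac2{h^2}-\tfrac{2k}h=\tfrac2{h^2}(\sin hk-hk)=O(h|k|^3),$$
acting on a smooth bump of width $h^{1/3}$. This gives the bound in $\mathcal A$. The bound in $L_h^2$ follows, since the support of $E_\Omega$ has measure $O(h^\nu)$.

\subsection{Necessity of $s\ge\gamma(q)$ in Theorem \ref{main}}
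A plane wave of frequency comparable to $1/h$ shows that \eqref{Str} requires $s\ge0$. Let $f=G(0)$, so that $\|f\|_{H_h^s}\ls h^{\nu/2-s}$. By \eqref{approx} with $\Omega=0$, we have $\|e^{it\Delta_h}f-G(t)\|_{\mathcal A}\le\frac12$ for $0\le t\le c/\mu$. Thus \eqref{Str} implies
$$\mu^{-1/q}h^{\nu/q}\ls h^{\nu/2-s}.$$
As $h\to0$, the first example gives $s\ge\kappa(q)$, and the second gives $s\ge\sigma_d(\frac12-\frac1q)$. \qed

\subsection{Proof of Theorem \ref{wp}(ii)}
We use the first example if $s<s_c$, and the second otherwise, in which case $s<\sigma_d/2$. Let $\alpha=cRh^{s-\nu/2}$, with $c$ so small that $\|2\alpha G(0)\|_{H_h^s}\le R$. In both cases $\mu=o(\alpha^{2m})$ as $h\to0$.

Let $u^\alpha$ solve \eqref{DNLS} with data $\alpha G(0)$, and put $\tilde u^\alpha=\alpha G_{\lambda\alpha^{2m}}$. The function $\tilde u^\alpha$ solves \eqref{DNLS} up to the error $\alpha E_{\lambda\alpha^{2m}}$. Fix $C_1>0$ and consider $0\le t\le C_1\alpha^{-2m}$. By \eqref{approx}, Gronwall's inequality and a continuity argument, $\|u^\alpha-\tilde u^\alpha\|_{\mathcal A}=o(\alpha)$. A second use of Gronwall's inequality gives $\|u^\alpha-\tilde u^\alpha\|_{L_h^2}=o(\alpha h^{\nu/2})$. Therefore
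$$\|u^\alpha(t)-\tilde u^\alpha(t)\|_{H_h^s}\to0\qquad\text{as }h\to0.$$

Fix $\delta\in(0,1)$, and let $\alpha'=(1+\delta)\alpha$ and $t_h=\pi/(\alpha'^{2m}-\alpha^{2m})$. Then $t_h\sim\delta^{-1}\alpha^{-2m}\to0$, and the two data differ by at most $\delta R$ in $H_h^s$. At time $t_h$, the functions $\tilde u^\alpha$ and $\tilde u^{\alpha'}$ have opposite phases on $\{|G|=1\}$. Their difference thus has $L_h^2$-norm at least a constant times $\alpha h^{\nu/2}$.

A fixed fraction of this norm is carried by frequencies $|k|\gtrsim1/h$. In the first example, all Fourier coefficients of the difference are equal. In the second example with $d\ge2$, its frequencies satisfy $k_1+k_2\equiv\pi/h\pmod N$. In the second example with $d=1$, its coefficients decay rapidly outside $|k-\frac\pi{2h}|\ls h^{-1/3}$. Consequently,
$$\liminf_{h\to0}\|u^\alpha(t_h)-u^{\alpha'}(t_h)\|_{H_h^s}\ge c'R,$$
with $c'>0$ independent of $\delta$. Letting $\delta\to0$ along a diagonal sequence completes the proof. \qed

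\end{document}
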